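\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title{Failure of backward uniqueness for real parabolic operators with an oblique boundary condition or discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every smooth strongly convex domain of $\R^n$, $n\ge2$, we construct a nonzero real solution of the heat equation which satisfies a homogeneous oblique derivative condition and vanishes identically after a finite time. The oblique field is real, $C^\infty$ up to the final time, and arbitrarily close to the normal. It follows that backward uniqueness fails for the Neumann problem for real uniformly parabolic operators with smooth coefficients. For $n\ge3$ it also fails for the Dirichlet problem with one arbitrarily small jump of the leading coefficients. The proof combines whispering gallery waves with a Carleman estimate.
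\end{abstract}

\section{Introduction}

Backward uniqueness says that a solution of a parabolic boundary value problem which vanishes at some time also vanishes at all earlier times. It is a basic unique continuation property, used in inverse problems, in control theory and in the study of dissipative dynamical systems. Lions and Malgrange \cite{LM} proved it when the principal part of the problem is given by a symmetric form of class $C^1$ in time; see also \cite{BT}, \cite{Gh}. Much of the later work concerns the regularity of the coefficients. Miller \cite{Mi} and Mandache \cite{Ma} gave counterexamples with coefficients H\"older continuous in time, and Del Santo and Prizzi \cite{DP} showed that the Osgood condition is the sharp one. Bounded drifts can produce double exponential decay \cite{KLP}, \cite{Ro}, \cite{KX}, but not extinction.

For continuation in the space variables, neither a jump of the coefficients nor a small lack of self-adjointness does any harm. Carleman estimates across an interface were obtained for real elliptic operators in \cite{LL}, \cite{DFLVW} and for real parabolic operators in \cite{LR}, \cite{FV}. Bellassoued and Le Rousseau \cite{BL} treated general elliptic transmission problems with piecewise smooth coefficients. Francini, Vessella and Wang \cite{FVW} treated piecewise Lipschitz coefficients with a small imaginary part.

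We ask whether the same is true backward in time. For the Dirichlet problem, the theorem of Lions and Malgrange allows jumps in space if the matrix of coefficients is real and symmetric. It also allows a real Lipschitz matrix which is not symmetric, since the skew part is then a bounded drift. It does not allow both at once. A jump of the skew part, as in a composite conductor with Hall effect, puts a tangential derivative into the transmission condition. The model for this situation is the classical oblique derivative problem
\begin{equation}\label{obl}
\partial_tu-\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u+b(x,t)\cdot\nabla u=0\ \text{ on }\partial\Omega,
\end{equation}
where $b$ is a smooth real tangent field. This problem is well posed and satisfies the maximum principle. It has backward uniqueness if $b$ is independent of time, because its solutions are then analytic in time.

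Our main result is that backward uniqueness fails for \eqref{obl}. It fails in every strongly convex domain, including the unit disc, with $b$ as small as we wish in any $C^m$ norm. For $n\ge3$ the field can be taken independent of time if a smooth real Robin term is added. We deduce counterexamples for the Neumann problem with smooth real coefficients, for an autonomous scalar quasilinear equation, and for the transmission problem. We know of no earlier counterexample for a real uniformly parabolic equation of second order with smooth coefficients, in a smooth bounded domain, under a regular boundary condition. Without a boundary condition, caloric functions which vanish in finite time are classical \cite{Jo}. The difficulty is to make one of them satisfy a smooth homogeneous boundary condition.

The proof has two steps. In the first we build approximate solutions from whispering gallery waves whose frequency $k(t)$ becomes infinite in finite time. Such a wave lives in a boundary layer of width $k^{-2/3}$, so it feels the field $b$ as a drift of size $k^{2/3}b$. This drift can compress the wave at an unbounded rate even if $b$ tends to zero with all its derivatives. A field on a closed surface cannot compress everywhere. Where it does not, we use higher modes of the layer, which hardly feel the drift. The boundary layer expansion is classical \cite{BB}, and the localization along a ray is of the kind used for non-self-adjoint operators in \cite{Da}. Ikawa \cite{Ik} found a related instability for the wave equation with an oblique condition inside a convex curve.

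In the second step we remove the errors. The usual method, as in \cite{Ho} and \cite{Mi}, is to divide the error by the solution and put the quotient into the coefficients. Here the interior equation cannot be changed, and a real solution has many zeros and critical points on the boundary. We therefore use a Carleman estimate and a partition of unity in time to solve the heat equation exactly, together with the boundary condition on a thin neighborhood of these points. Division is used only on the rest of the boundary.

Section~\ref{s2} contains the notation and the statements. The approximate solutions are constructed in Section~\ref{s3}. In Section~\ref{s4} we prove the Carleman estimate, pass to exact solutions and prove the theorems.

\section{Notation and statement of the main theorems}\label{s2}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. We assume that $\Omega$ is \emph{strongly convex}, that is, the second fundamental form $\mathrm{II}$ of $\Gamma$ is positive definite. We write $\nabla'$ for the gradient on $\Gamma$ and
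\[
P=\partial_t-\Delta .
\]
The final time is $t=0$. A function which is smooth up to $t=0$ is \emph{flat} if all its derivatives, including that of order zero, vanish at $t=0$. The symbol $\partial^\alpha$ denotes a derivative in space and time; on $\Gamma$ it is taken in a fixed finite atlas. The letters $C,c$ denote positive constants which may change from line to line.

\begin{theorem}\label{T1}
There exist $T>0$, a real flat tangent field $b\in C^\infty(\Gamma\times[-T,0])$ and a real flat function $u\in C^\infty(\overline\Omega\times[-T,0])$ such that
\[
Pu=0\ \text{ in }\Omega\times[-T,0],\qquad \partial_\nu u+b\cdot\nabla'u=0\ \text{ on }\Gamma\times[-T,0],
\]
and
\begin{equation}\label{ext}
u(\cdot,t)\not\equiv0\quad\text{for all }t\in[-T,0),\qquad u(\cdot,0)\equiv0 .
\end{equation}
\end{theorem}

Since $b$ is flat, any given $C^m$ norm of $b$ can be made small by decreasing $T$. Both $u$ and $b$ extend smoothly by zero to $t>0$.

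\begin{theorem}\label{T2}
Let $n\ge3$. There exist $T>0$, a real tangent field $Y\in C^\infty(\Gamma)$ independent of time, a real flat function $q\in C^\infty(\Gamma\times[-T,0])$ and a real flat function $u\in C^\infty(\overline\Omega\times[-T,0])$ satisfying \eqref{ext} and
\[
Pu=0\ \text{ in }\Omega\times[-T,0],\qquad \partial_\nu u+Y\cdot\nabla'u+qu=0\ \text{ on }\Gamma\times[-T,0].
\]
The field $Y$ can be supported in any given nonempty open subset of $\Gamma$, with any given $C^m$ norm arbitrarily small.
\end{theorem}

\begin{theorem}\label{T3}
{\rm(i)} There exist $T>0$, a symmetric positive definite matrix $a$, a vector $V$ and a function $u$, all real and smooth on $\overline\Omega\times[-T,0]$, such that $a-I$ and $V$ are flat, \eqref{ext} holds, and
\begin{equation}\label{neu}
\partial_tu=\sum_{i,j}a_{ij}\partial^2_{ij}u+V\cdot\nabla u\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\Gamma .
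\end{equation}
{\rm(ii)} There is an autonomous uniformly parabolic problem with real smooth coefficients,
\[
\partial_tw=\sum_{i,j}\tilde a_{ij}(x,w)\partial^2_{ij}w+\tilde V(x,w)\cdot\nabla w+1\ \text{ in }\Omega,\qquad\partial_\nu w=0\ \text{ on }\Gamma,
\]
which has two smooth solutions that differ at each time $t\in[-T,0)$ and coincide for $t\ge0$.
\end{theorem}

For the transmission problem, let $D=\{x\in\R^n:1<|x|<2\}$, $D_\pm=D\cap\{\pm x_n>0\}$ and $\Sigma=D\cap\{x_n=0\}$. Let $H_\pm$ be the characteristic function of $D_\pm$.

\begin{theorem}\label{T4}
Let $n\ge3$ and $\delta>0$. There exist $T>0$, matrices $A_\pm$, vectors $V_\pm$ and functions $u_\pm$, all real and smooth on $\overline{D}_\pm\times[-T,0]$, with the following properties. The symmetric parts of $A_\pm$ are independent of $t$ and $\delta$, are bounded below by $I$, and agree on $\Sigma$. Moreover $|A_+-A_-|\le\delta$ on $\Sigma$,
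\begin{gather*}
\partial_tu_\pm=\dv(A_\pm\nabla u_\pm)+V_\pm\cdot\nabla u_\pm\quad\text{in }D_\pm,\\
u_+=u_-,\qquad A_+\nabla u_+\cdot e_n=A_-\nabla u_-\cdot e_n\quad\text{on }\Sigma,
\end{gather*}
and $u=H_+u_++H_-u_-$ vanishes on $\partial D$ and satisfies \eqref{ext}.
\end{theorem}

\begin{remark}
By {\rm\cite{LM}}, no such example exists with $n=1$ in Theorem~\ref{T1}, with $Y=0$ in Theorem~\ref{T2}, or with $\delta=0$ in Theorem~\ref{T4}. By analyticity in time, none exists with $q=0$ in Theorem~\ref{T2}. We do not know whether Theorem~\ref{T1} holds in every smooth bounded domain, or whether Theorem~\ref{T2} holds for $n=2$.
\end{remark}

\section{Approximate solutions}\label{s3}

For $-1\le t<0$ put
\[
k(t)=e^{1/|t|},\qquad\kappa(t)=\frac{k'}{k}=\frac1{t^2}=(\log k)^2,\qquad\Lambda(t)=\int_{-1}^tk(s)^2\,ds .
\]
Every power of $\kappa$ is $O(k^{c})$ for every $c>0$, while $e^{-c\kappa}=O(k^{-N})$ for every $N$. Given a real $\psi\in C^\infty(\R^n)$ and real smooth tangent fields $X,Y$ on $\Gamma$, we define
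\begin{equation}\label{WB}
W(x,t)=e^{-\Lambda(t)+\kappa(t)\psi(x)},\qquad\B=\partial_\nu+b_0\cdot\nabla',\qquad b_0=Y+\kappa k^{-2/3}X .
\end{equation}
The function $\kappa k^{-2/3}$ is flat, so $b_0$ is smooth up to $t=0$.

Let $v$ be smooth on $\overline\Omega\times(-T,0)$, or on $\Gamma\times(-T,0)$, for some $T>0$. We write $v\in\M$ if each derivative of $v$ is $O(k^N)$ for some $N$. We write $v\in\N$ if each derivative is $O(k^{-N})$ for every $N$. The number $T$ will be decreased finitely many times without mention.

The class $\M$ is an algebra, $\N$ is an ideal in it, and the elements of $\N$ are flat. Since $\log W\in\M$, we have $v\in W\N$ if and only if $|\partial^\alpha v|\le C_{\alpha,N}k^{-N}W$ for all $\alpha,N$. The class $W\M$ is described in the same way. Finally, $\Lambda\ge(k^2-e^2)/(2\kappa)$, so that $W\M\subset\N$.

\subsection{The weight function}

Local coordinates $y=(\sigma,y')$ on $\Gamma$ are \emph{semigeodesic} if $\partial_\sigma$ has unit length and is orthogonal to the level sets of $\sigma$. The $\sigma$-lines are then geodesics. Such coordinates exist near any point, with $\partial_\sigma$ equal to any prescribed unit vector at that point. For $n=2$, $\sigma$ is the arc length. In semigeodesic coordinates we set
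\[
\gamma=\big(2\,\mathrm{II}(\partial_\sigma,\partial_\sigma)\big)^{1/3}>0 .
\]
Recall that the zeros of the derivative $\Ai'$ of the Airy function are negative and tend to $-\infty$.

\begin{definition}\label{adm}
The triple $(\psi,X,Y)$ is admissible if $\nabla^2\psi\ge I$ in a neighborhood of $\overline\Omega$ and the following holds for every $p_*\in\Gamma$. There are semigeodesic coordinates near $p_*$ in which $Y\cdot\nabla'\sigma\equiv0$, a real smooth function $\eta=\eta(y')$, and a number $\omega>0$ with $\Ai'(-\omega)=0$, such that
\begin{equation}\label{cond}
2\partial_\sigma^2\psi>1+\frac1\omega\,\partial_\sigma(\gamma m)\quad\text{at }p_*,\qquad\text{where }\ m=X\cdot\nabla'\sigma+Y\cdot\nabla'\eta .
\end{equation}
\end{definition}

If $X=Y=0$, then \eqref{cond} fails at a maximum point of $\psi|_\Gamma$. This is where the oblique term is needed.

\begin{lemma}\label{geom}
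{\rm(i)} For $n\ge2$ there is an admissible triple with $Y=0$.

{\rm(ii)} For $n\ge3$ there is an admissible triple with $X=0$. The field $Y$ can be supported in any given nonempty open set, with any given $C^m$ norm arbitrarily small.
\end{lemma}

\begin{proof}
Fix $p_0\in\Gamma$ and let $(\sigma,y')$, $y'\in S^{n-2}$, be geodesic polar coordinates centered at $p_0$. On $\Gamma$ the function $h(x)=x\cdot\nu(p_0)$ has exactly two critical points: a nondegenerate maximum at $p_0$ and a nondegenerate minimum. Take $r$ so small that, for $0<\sigma<3r$, the coordinates are semigeodesic and $\partial_\sigma h<0$.

Let $f=Me^{\mu h}$. Its second derivative along the geodesic with unit tangent $\xi$ is
\[
\nabla'^2f(\xi,\xi)=M\mu e^{\mu h}\big(\nabla'^2h(\xi,\xi)+\mu(\xi\cdot\nabla'h)^2\big).
\]
Choose $\mu$ large and then $M$ large. Then $\partial_\sigma^2f\ge1$ for $r\le\sigma\le2r$, and at each point with $\sigma\ge2r$ there is a unit vector $\xi$ with $\nabla'^2f(\xi,\xi)\ge1$.

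If $n\ge3$, take a finite smooth partition of unity $\{\pi_i\}$ on $S^{n-2}$ and vector fields $R_i$ on $S^{n-2}$ with $R_i\ne0$ on $\supp\pi_i$. If $n=2$, take the single function $\pi_1=1$. Choose $\beta_i\in C_0^\infty(r,2r)$ with disjoint supports, such that $\beta_i'=1$ on a closed interval $J_i$ of positive length. Choose smooth $\chi_i:\R\to[0,1]$ equal to $1$ to the left of $J_i$ and to $0$ to its right. Put
\[
\chi=\sum_i\pi_i(y')\chi_i(\sigma),\qquad\psi=\chi\sigma^2+(1-\chi)f\ \text{ on }\Gamma,\qquad K=\bigcup_iJ_i\times\supp\pi_i .
\]
Then $\psi$ is smooth on $\Gamma$, and $\partial_\sigma\chi=0$ outside $K$. Hence every $p_*\notin K$ has semigeodesic coordinates in which
\begin{equation}\label{good}
\partial_\sigma^2\psi(p_*)\ge1 .
\end{equation}
When the distance from $p_*$ to $p_0$ lies in $(0,2r)$, we can and do use the polar coordinates.

For (i), let $X=-M'\gamma^{-1}\sum_i\beta_i(\sigma)\partial_\sigma$ in polar coordinates, and take $\eta=0$. On $K$ we have $\partial_\sigma(\gamma m)=-M'$. Thus \eqref{cond} holds on $K$, with a fixed $\omega$, if $M'$ is large. At $p_*\notin K$ it follows from \eqref{good} by taking $\omega$ large.

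For (ii), take $p_0$ in the given open set and let $Y=\delta\gamma^{-1}\sum_i\beta_i(\sigma)R_i$, with any $\delta>0$. In polar coordinates $Y\cdot\nabla'\sigma=0$, and $Y$ vanishes near the points where other coordinates are used. At $p_*\notin K$ take $\eta=0$. At a point of $J_i\times\supp\pi_i$ we have $\partial_\sigma(\gamma m)=\delta R_i\eta$, which is as negative as we wish for a suitable $\eta$.

It remains to extend $\psi$ off $\Gamma$. There is a smooth $d$ which vanishes on $\Gamma$ and has $\nabla^2d>0$ on $\overline\Omega$. Indeed, if $0\in\Omega$ and $\mathsf g$ is the Minkowski functional of $\Omega$, take a regularized maximum of $\mathsf g^2-1$ and $c|x|^2-1/2$ with $c$ small. We add a large multiple of $d$ to any smooth extension of $\psi$.
\end{proof}

From now on $(\psi,X,Y)$ is an admissible triple.

\subsection{Whispering gallery packets}

\begin{pr}\label{packet}
For every $p\in\Gamma$ there is a complex function $v_p\in W\M$ such that $Pv_p\in W\N$, $\B v_p\in W\N$, and
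\begin{equation}\label{low}
\min\{|v_p|,|\nabla'v_p|\}\ge cW\quad\text{at }(x,t),\ \text{ if }x\in\Gamma\text{ and }|x-p|\le|t| .
\end{equation}
The number $T$ and all the bounds are uniform in $p$.
\end{pr}

\begin{proof}
By compactness it suffices to treat $p$ near a given $p_*$. We use the coordinates of Definition~\ref{adm}, translated so that $p_*=0$, and write $y_1=\sigma$.

\medskip\noindent\emph{Step 1. The phase.} Define $G(y)$ by
\[
2\partial_\sigma G=2\partial_\sigma\psi-\sigma-\gamma m/\omega,\qquad G(0,y')=M|y'|^2 .
\]
By \eqref{cond}, $\partial_\sigma^2G(0)>0$. The derivatives $\partial_\sigma\partial_{y_j}G$ do not depend on $M$. So, for a large $M$, the Hessian matrix of $G$ is positive definite on a coordinate ball $|y|\le4r$. For $|p|\le r$ put
\[
\phi(y)=\psi(y)-G(y)+G(p)+\partial_yG(p)\cdot(y-p),\qquad\ell=2\partial_\sigma G(p).
\]
Then
\begin{equation}\label{phi}
c|y-p|^2\le\psi(y)-\phi(y)\le C|y-p|^2,\qquad 2\partial_\sigma\phi=\sigma+\ell+\gamma m/\omega .
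\end{equation}
Let $S(y)$ be a real solution of $2\partial_\sigma S=-\omega\gamma^2$, and set
\[
\Theta(y,t)=-\Lambda+ik(\sigma+\ell)+ik^{1/3}(S+\kappa\eta)+\kappa\phi .
\]

\medskip\noindent\emph{Step 2. The profiles.} Let $E(\zeta)=\Ai(\zeta-\omega)/\Ai(-\omega)$ for $\zeta\ge0$. Then $E''=(\zeta-\omega)E$, $E(0)=1$ and $E'(0)=0$. Integrating $\big(E'^2-(\zeta-\omega)E^2\big)'=-E^2$ gives
\begin{equation}\label{norm}
\int_0^\infty E^2\,d\zeta=\omega .
\end{equation}
Let $\mathcal A$ be the space of functions $Q_1E+Q_2E'$, where $Q_1,Q_2$ are polynomials in $\zeta$ and $1/t$ with coefficients smooth in $(y,p)$. It is stable under differentiation, and its elements decay in $\zeta$ faster than any exponential.

The operator $\partial_\zeta^2-\zeta+\omega$ maps $\mathcal A$ onto itself. Indeed, it sends $Q_1E+Q_2E'$ to
\[
\big(Q_1''+2(\zeta-\omega)Q_2'+Q_2\big)E+(2Q_1'+Q_2'')E' ,
\]
where primes denote $\partial_\zeta$. After eliminating $Q_1'$, one has to invert the map $Q\mapsto Q+2(\zeta-\omega)Q'-Q'''/2$. On polynomials in $\zeta$ this map is triangular, with diagonal entries $1,3,5,\dots$.

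Put $L_0=\gamma^2(\partial_\zeta^2-\zeta+\omega)$ and $B_0=-\gamma\partial_\zeta$. Integration by parts gives $\int_0^\infty EL_0a\,d\zeta=\gamma B_0a|_{\zeta=0}$. Hence, for $F,H\in\mathcal A$, the problem
\[
L_0a+F=0,\qquad(B_0a+H)|_{\zeta=0}=0
\]
has a solution $a\in\mathcal A$ if and only if
\begin{equation}\label{solv}
\int_0^\infty EF\,d\zeta-\gamma H|_{\zeta=0}=0 .
\end{equation}
A function of $(y,p,t)$ times $E$ solves the homogeneous problem.

\medskip\noindent\emph{Step 3. The formal solution.} Let $z\ge0$ be the distance to $\Gamma$. In the coordinates $(y,z)$ we have $\partial_\nu=-\partial_z$ and
\begin{gather*}
\Delta=\partial_z^2+c^0\partial_z+\sum g^{ij}\partial_{y_i}\partial_{y_j}+\sum c^j\partial_{y_j},\\
g^{11}=1+\gamma^3z+O(z^2),\qquad g^{1j}=O(z)\quad(j\ne1),
\end{gather*}
with smooth coefficients. Put $\eps=k^{-1/3}$ and $\zeta=\gamma(y)z/\eps^2$, so that $\eps'=-\kappa\eps/3$. On functions of $(y,\zeta,t)$, the derivatives $\partial_z$, $\partial_{y_j}$, $\partial_t$ act as
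\[
\gamma\eps^{-2}\partial_\zeta,\qquad\partial_{y_j}+(\partial_{y_j}\log\gamma)\zeta\partial_\zeta,\qquad\partial_t+\tfrac23\kappa\zeta\partial_\zeta .
\]
Let $a=\sum_{j\ge0}\eps^ja_j$ be a formal series with $a_j\in\mathcal A$, and let $a_{-1}=0$. Expanding the coefficients of $\Delta$ in powers of $z=\eps^2\zeta/\gamma$, we obtain
\begin{equation}\label{formal}
\begin{aligned}
e^{-\Theta}(\Delta-\partial_t)(e^\Theta a)&=\sum_{j\ge0}\eps^{j-4}(L_0a_j+L_1a_{j-1}+F_j),\\
e^{-\Theta}\B(e^\Theta a)&=\sum_{j\ge0}\eps^{j-2}(B_0a_j+B_1a_{j-1}+H_j)|_{\zeta=0} .
\end{aligned}
\end{equation}
Here $F_j,H_j\in\mathcal A$ depend only on $a_0,\dots,a_{j-2}$ and vanish for $j\le1$, and
\begin{align*}
L_1&=i\big(2\partial_\sigma+2(\partial_\sigma\log\gamma)\zeta\partial_\zeta+c^1(y,0)+\kappa(2\partial_\sigma\phi-\sigma-\ell)\big),\\
B_1&=i(\kappa m+Y\cdot\nabla'S).
\end{align*}
To check the leading terms, note that the terms of order $\eps^{-6}$ cancel because $\Lambda'=k^2$. Since $\partial_\sigma\eta=0$, those of order $\eps^{-4}$ are $\gamma^2\partial_\zeta^2-\gamma^2\zeta-2\partial_\sigma S=L_0$. In the boundary operator, the term $ik\,Y\cdot\nabla'\sigma$ vanishes by admissibility.

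Let $\lambda$ be independent of $\zeta$. By \eqref{norm} and the identity in \eqref{phi}, the terms containing $\kappa$ cancel in the following expression:
\begin{equation}\label{transp}
\int_0^\infty EL_1(\lambda E)\,d\zeta-\gamma B_1\lambda=i(2\omega\partial_\sigma\lambda+c_*\lambda).
\end{equation}
The function $c_*=\omega c^1(y,0)-\omega\partial_\sigma\log\gamma-\gamma Y\cdot\nabla'S$ is real and depends only on $y$.

Take $a_0=\lambda_0(y)E$, where $\lambda_0>0$ solves $2\omega\partial_\sigma\lambda_0+c_*\lambda_0=0$. By \eqref{solv} there is $a_1\in\mathcal A$ for which the terms $j=0,1$ in \eqref{formal} vanish. Now let $j\ge2$, and suppose that $a_0,\dots,a_{j-1}$ make the terms of index less than $j$ vanish. This remains true if we add $\lambda E$ to $a_{j-1}$. By \eqref{transp}, condition \eqref{solv} for the terms of index $j$ becomes
\[
2\omega\partial_\sigma\lambda+c_*\lambda=f_j,
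\]
where $f_j$ is a polynomial in $1/t$ with smooth coefficients. Integration from $\sigma=0$ gives a solution $\lambda$ of the same form, and then we find $a_j\in\mathcal A$. By induction, all the terms in \eqref{formal} vanish.

\medskip\noindent\emph{Step 4. Summation and cutoff.} Fix $\chi_0\in C_0^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1/2,1/2]$. Put
\[
a=a_0+\sum_{j\ge1}\chi_0(t/t_j)\,\eps^ja_j .
\]
The $l$-th derivative of $\chi_0(t/t_j)$ is bounded by $C_l|t|^{-l}$, and $\eps|t|^{-N}\to0$ for all $N$. So we can choose $t_j>0$ so small that the derivatives of order at most $j$ of the $j$-th term are bounded by $2^{-j}\eps^{j-1}e^{-\zeta}$. Then, for all $J\ge1$ and all $\alpha$,
\begin{equation}\label{borel}
\Big|\partial_{y,\zeta,t}^\alpha\Big(a-\sum_{j<J}\eps^ja_j\Big)\Big|\le C_{\alpha,J}\,\eps^{J-1}e^{-\zeta}.
\end{equation}

Let $v_p=\chi(y,z)e^\Theta a$, where the cutoff $\chi$ is supported in the coordinate patch and equals $1$ for $|y|\le2r$ and small $z$. Since $z=\eps^2\zeta/\gamma$, \eqref{phi} gives, for small $|t|$,
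\begin{equation}\label{size}
|e^\Theta|\le We^{-c\kappa|y-p|^2+C\kappa z}\le We^{-c\kappa|y-p|^2+\zeta/2}.
\end{equation}
Each derivative in $(x,t)$ costs at most a factor $Ck^2$, so $v_p\in W\M$. By \eqref{formal}, \eqref{borel}, \eqref{size} and Taylor's formula in $z$, the functions $\chi P(e^\Theta a)$ and $\chi\B(e^\Theta a)$ belong to $W\N$. On the support of $\nabla\chi$ we have $|y-p|\ge r$ or $\zeta\ge ck^{2/3}$. There $e^{-c\kappa|y-p|^2-\zeta/2}=O(k^{-N})$ for all $N$. Hence $Pv_p,\B v_p\in W\N$.

Finally, let $z=0$ and $|y-p|\le C|t|$. Then $|e^\Theta|\ge cW$ by \eqref{phi}. As $t\to0$ we have $a=\lambda_0+o(1)$, $\partial_\sigma a=O(1)$ and $\partial_\sigma\Theta=ik(1+o(1))$. This proves \eqref{low}. All the coefficients above are smooth in $p$ for $|p|\le r$, so the choices and bounds are uniform.
\end{proof}

\subsection{Superposition of packets}

We now add up the packets so that their sum is rarely small on $\Gamma$.

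\begin{pr}\label{super}
For every $L>0$ there is a real function $U\in W\M$ such that $PU\in W\N$, $\B U\in W\N$, and the set
\[
Z=\big\{(x,t)\in\Gamma\times(-T,0):\ \min\{|U|,|\nabla'U|\}\le k^{-L-1}W\big\}
\]
satisfies $\int_Zk^L\,dS\,dt<\infty$.
\end{pr}

\begin{proof}
List successively the points of maximal $2^{-l}$-separated subsets of $\Gamma$, for $l=1,2,\dots$. We obtain a sequence $(p_j)$ such that, for $x\in\Gamma$ and $0<|t|<1$, there is $j\le C|t|^{-n}$ with $|x-p_j|\le|t|$. Let $\xi_j$ be independent random variables, uniformly distributed in the unit disc of $\mathbb C$, and put
\[
U=\operatorname{Re}\sum_{j\ge1}j^{-2}\xi_jv_{p_j}.
\]
The bounds of Proposition~\ref{packet} are uniform in $p$. Thus $U\in W\M$ and $PU,\B U\in W\N$ for every choice of the $\xi_j$.

Fix $(x,t)$ and take $j$ as above. By \eqref{low}, both $j^{-2}v_{p_j}$ and one component of $j^{-2}\nabla'v_{p_j}$ have modulus at least $c|t|^{2n}W\ge ck^{-1}W$ at $(x,t)$. For $s\in\R$, $w\in\mathbb C\setminus\{0\}$ and $\delta>0$, the probability that $|s+\operatorname{Re}(\xi_jw)|\le\delta$ is at most $2\delta/|w|$. Conditioning on the other variables, we find that $(x,t)\in Z$ with probability at most $Ck^{-L}$. By Fubini's theorem, $\int_Zk^L\,dS\,dt$ has finite expectation. It is therefore finite for some choice of the $\xi_j$.
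\end{proof}

\section{Derivation of the exact solutions}\label{s4}

All functions in this section are real. Fix a bounded open set $\Omega'\supset\overline\Omega$ on which $\nabla^2\psi\ge I$. We use weights
\begin{equation}\label{rho}
\rho=We^{-\vartheta},\qquad\vartheta(t)=\sum_{N\ge1}\varpi(\log k(t)-r_N).
\end{equation}
Here $\varpi$ is a fixed smooth convex function with $\varpi=0$ on $(-\infty,0]$ and $\varpi'=1$ on $[1,\infty)$. The sequence $(r_N)$ satisfies $r_1\ge1$ and $r_{N+1}\ge r_N+1$.

Each derivative of $\vartheta$ is bounded by a power of $1/|t|$, uniformly in $(r_N)$. In particular $|\vartheta'|+|\vartheta''|\le Ct^{-4}$. For this reason, the constants and exponents in the estimates \eqref{locint}--\eqref{R} below do not depend on $(r_N)$. We also have
\begin{equation}\label{rhosmall}
\rho=O(k^{-N}W)\quad\text{for every }N .
\end{equation}
Conversely, given $f\in W\N$, we can arrange that $|f|\le C\rho$. It suffices to choose $r_N$ so that $|f|\le k^{-N}W$ when $\log k\ge r_N$, because $\vartheta\le N\log k$ when $\log k\le r_{N+1}$.

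We shall use the classical theory of the oblique derivative problem \cite[Chapter IV, \S\S5, 9, 10]{LSU}. If $g$ is smooth and vanishes near the initial time, the problem $Pw=0$, $\B w=g$ with zero initial data has a unique smooth solution. We also need the local estimates. For $x_0\in\overline\Omega$, small $t_0<0$ and $k_0=k(t_0)$, let
\[
Q=\{|x-x_0|<k_0^{-1},\ t_0-k_0^{-2}<t\le t_0\},
\]
and let $Q_\Omega$, $Q_\Gamma$ be the parts of $Q$ where $x\in\Omega$, $x\in\Gamma$. For every $\alpha$ there are $C,N$ such that
\begin{align}
|\partial^\alpha w(x_0,t_0)|&\le Ck_0^N\big(\|w\|_{L^2(Q)}+\|Pw\|_{C^N(Q)}\big),\label{locint}\\
|\partial^\alpha w(x_0,t_0)|&\le Ck_0^N\big(\|w\|_{L^2(Q_\Omega)}+\|\B w\|_{C^N(Q_\Gamma)}\big)\quad\text{if }Pw=0\text{ in }Q_\Omega .\label{locbd}
\end{align}
These are the estimates at unit scale, rescaled; they are uniform because $b_0$ is smooth up to $t=0$. On $Q$, the functions $k$, $W$ and $\rho$ are comparable to their values at $(x_0,t_0)$.

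Finally, $\mathcal E$ denotes Stein's linear extension operator from $\Omega$ to $\R^n$, acting in the variable $x$. It is bounded on $L^2$ and on every $W^{m,\infty}$ \cite[Chapter VI]{St}.

\subsection{Carleman estimate and the interior equation}

\begin{pr}\label{carl}
There is $T_0>0$ such that, for all $v\in C_0^\infty(\Omega'\times(-T_0,0))$,
\begin{equation}\label{car}
\iint\kappa k^2\rho^2v^2\,dx\,dt\le\iint\rho^2(\partial_tv+\Delta v)^2\,dx\,dt .
\end{equation}
\end{pr}

\begin{proof}
Let $\Phi=\log\rho$ and $w=\rho v$. Then $\rho(\partial_t+\Delta)v=P_1w+P_2w$, where
\[
P_1=\Delta+\mu,\qquad\mu=|\nabla\Phi|^2-\partial_t\Phi,\qquad P_2=\partial_t-2\nabla\Phi\cdot\nabla-\Delta\Phi .
\]
Integration by parts gives
\[
2\langle P_1w,P_2w\rangle=\iint4\nabla^2\Phi(\nabla w,\nabla w)+\big(-\partial_t\mu+2\nabla\Phi\cdot\nabla\mu-\Delta^2\Phi\big)w^2 .
\]
We have $\nabla^2\Phi\ge\kappa I$ and $\mu=k^2+\vartheta'-\kappa'\psi+\kappa^2|\nabla\psi|^2$. So the coefficient of $w^2$ is $-2\kappa k^2+O(t^{-6})$. Moreover,
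\[
4\iint\kappa|\nabla w|^2=4\iint\kappa\mu w^2-4\langle P_1w,\kappa w\rangle\ge\iint(4\kappa k^2-Ct^{-6})w^2-\|P_1w\|^2 .
\]
It follows that $\|P_1w+P_2w\|^2\ge\iint(2\kappa k^2-Ct^{-6})w^2$. This gives \eqref{car} for small $T_0$.
\end{proof}

Let $F/(k\rho)\in L^2(\Omega'\times(-T_0,0))$. By \eqref{car}, the functional $-\rho(\partial_t+\Delta)v\mapsto\iint Fv$ is well defined and bounded on a subspace of $L^2$. We represent it by the unique element of the closure of this subspace, and call that element $\mathcal GF/\rho$. This defines a linear operator $\mathcal G$ with
\begin{equation}\label{G}
P\mathcal GF=F\ \text{ in }\Omega'\times(-T_0,0),\qquad\|\mathcal GF/\rho\|_{L^2}\le\|F/(k\rho)\|_{L^2}.
\end{equation}
If $F$ is smooth, so is $\mathcal GF$.

\begin{lemma}\label{interior}
If $F\in W\N$, there is $w\in W\N$ such that $Pw=F$ in $\Omega$ for $t$ near $0$.
\end{lemma}

\begin{proof}
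After a cutoff in time, $F$ is defined for $-T_0<t<0$. Its extension $\tilde F=W\mathcal E(F/W)$ satisfies $|\partial^\alpha\tilde F|\le C_{\alpha,N}k^{-N}W$ on $\Omega'$. Choose $\rho$ with $|\tilde F|\le C\rho$ and put $w=\mathcal G\tilde F$. By \eqref{G}, \eqref{locint} and \eqref{rhosmall}, $w\in W\N$.
\end{proof}

\subsection{The boundary condition on a thin set}

We first solve the boundary condition up to a smoothing operator. Write $\|g\|_\rho$ for the norm of $g/\rho$ in $L^2(\Gamma\times(-T_0,0))$.

\begin{lemma}\label{param}
Let $T_0$ be small. Let $g\in C^\infty(\Gamma\times(-T_0,0))$ vanish for $t\le-T_0/2$ and satisfy $\|g\|_\rho<\infty$. There is $\mathcal Kg\in C^\infty(\overline\Omega\times(-T_0,0))$, depending linearly on $g$, such that $P\mathcal Kg=0$ and $\|\mathcal Kg/\rho\|_{L^2}\le C\|g\|_\rho$. The remainder $\mathcal Rg=\B\mathcal Kg-g$ satisfies, for every $\alpha$,
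\begin{equation}\label{R}
|\partial^\alpha\mathcal Rg|\le C_\alpha k^{N_\alpha}\rho\,\|g\|_\rho\quad\text{on }\Gamma\times(-T_0/2,0).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\tau\in C_0^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\tau(s-j)=1$. Choose a smooth $\tilde\tau$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Let
\[
g_j=\tau(\Lambda(t)-j)\,g,\qquad I_j=\{t:\ j-1\le\Lambda(t)\le j+3\}.
\]
We consider only those $j$ for which $g_j\not\equiv0$. For them $I_j\subset(-T_0,0)$, if $T_0$ is small. As $t$ ranges over $I_j$, the quantities $k$, $\kappa$ and $\rho(x,\cdot)$ change by bounded factors, and $|I_j|\le Ck^{-2}$.

Let $w_j$ be the solution of $Pw_j=0$, $\B w_j=g_j$ which vanishes for $\Lambda\le j-1$. Fix $s_j\in I_j$ and put $\varrho(x)=\rho(x,s_j)^{-2}$, so that $|\nabla\varrho|\le C\kappa\varrho$. Since $b_0$ is real and tangent to $\Gamma$,
\[
\frac12\frac d{dt}\int_\Omega w_j^2\varrho+\int_\Omega|\nabla w_j|^2\varrho=-\int_\Omega w_j\nabla w_j\cdot\nabla\varrho+\int_\Gamma g_jw_j\varrho+\frac12\int_\Gamma w_j^2\dv_\Gamma(\varrho b_0).
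\]
We also have the trace inequality $\int_\Gamma w_j^2\varrho\le C\int_\Omega(|w_j||\nabla w_j|+\kappa w_j^2)\varrho$. Together they give
\[
\frac d{dt}\int_\Omega w_j^2\varrho\le C\kappa^2\int_\Omega w_j^2\varrho+\int_\Gamma g_j^2\varrho\quad\text{on }I_j.
\]
Since $\kappa^2|I_j|\le C$, Gronwall's lemma yields
\begin{equation}\label{energy}
\sup_{t\in I_j}\int_\Omega w_j^2\rho^{-2}\,dx\le C\int_{I_j}\int_\Gamma g^2\rho^{-2}\,dS\,dt .
\end{equation}

Put $\tilde w=\sum_j\tilde\tau(\Lambda-j)w_j$. At each time only a bounded number of terms are nonzero. We have $\B\tilde w=g$ and
\[
F:=P\tilde w=k^2\sum_j\tilde\tau'(\Lambda-j)\,w_j .
\]
From \eqref{energy} and $|I_j|\le Ck^{-2}$ we obtain $\|\tilde w/\rho\|_{L^2}\le C\|g\|_\rho$ and the first of the bounds
\begin{equation}\label{F}
\|F/(k\rho)\|_{L^2}\le C\|g\|_\rho,\qquad|\partial^\alpha F|\le C_\alpha k^{N_\alpha}\rho\,\|g\|_\rho .
\end{equation}
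For the second bound, let $t_0$ be in the support of $\tilde\tau'(\Lambda-j)$. Then $j+1\le\Lambda\le j+3$ on $Q$, so $\B w_j=0$ on $Q_\Gamma$. We apply \eqref{locbd} and \eqref{energy}.

The extension $\tilde F=\rho\,\mathcal E(F/\rho)$ satisfies bounds of the form \eqref{F} on $\Omega'$. Define $\mathcal Kg=\tilde w-\mathcal G\tilde F$. By \eqref{G}, it solves the heat equation and has the stated $L^2$ bound. Finally $\mathcal Rg=-\B\mathcal G\tilde F$, and \eqref{R} follows from \eqref{G}, \eqref{F} and \eqref{locint}.
\end{proof}

Let $N_0\ge1$ be an exponent for which \eqref{R} holds with $\alpha=0$, and fix
\[
L=2N_0 .
\]
This number does not depend on the sequence $(r_N)$ in \eqref{rho}.

\begin{pr}\label{thin}
Let $\chi\in\M$ be a function on $\Gamma\times(-T,0)$ with $\iint\chi^2k^L\,dS\,dt<\infty$. Let $F\in W\N$ on $\overline\Omega$ and $f\in W\N$ on $\Gamma$. Then there is $w\in W\N$ such that, for $t$ near $0$,
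\[
Pw=F\ \text{ in }\Omega,\qquad\B w=f\ \text{ on }\{\chi=1\}.
\]
\end{pr}

\begin{proof}
By Lemma~\ref{interior} we may assume $F=0$. Choose $\rho$ with $|f|\le C\rho$. Multiply $\chi$ by a cutoff in time which equals $1$ near $0$. In this way we may assume that $\chi$ is smooth on $\Gamma\times(-T_0,0)$, vanishes for $t\le-\min\{T,T_0\}/2$, and satisfies $C_0^2\iint\chi^2k^L\le1/4$. Here $C_0$ is the constant in \eqref{R} for $\alpha=0$. Then
\[
\|\chi\mathcal Rg\|_\rho\le\tfrac12\|g\|_\rho .
\]
Put $g^{(0)}=\chi f$ and $g^{(l+1)}=-\chi\mathcal Rg^{(l)}$. Then $\|g^{(l)}\|_\rho\le C2^{-l}$. Since $\chi\in\M$, \eqref{R} gives
\[
|\partial^\alpha g^{(l+1)}|\le C_\alpha2^{-l}k^{N'_\alpha}\rho,
\]
with $C_\alpha,N'_\alpha$ independent of $l$. So $g=\sum_{l\ge0}g^{(l)}$ is smooth, belongs to $W\N$, has $\|g\|_\rho<\infty$, and solves $g+\chi\mathcal Rg=\chi f$.

Let $w=\mathcal Kg$. Then $Pw=0$, and $\B w=g+\mathcal Rg$ equals $f$ where $\chi=1$. We have $\B w\in W\N$ and $w/\rho\in L^2$. By \eqref{locbd} and \eqref{rhosmall}, $w\in W\N$.
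\end{proof}

\subsection{The oblique derivative problem}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take the triple of Lemma~\ref{geom}(i). Let $L$ be as above, and let $U$ and $Z$ be given by Proposition~\ref{super}. With the cutoff $\chi_0$ from the proof of Proposition~\ref{packet}, put
\[
s=k^{L+1}|\nabla'U|/W,\qquad\chi=\chi_0(s^2).
\]
Then $s^2\in\M$, so $\chi\in\M$. Also $\chi=0$ outside $Z$. By Proposition~\ref{thin}, with $F=-PU$ and $f=-\B U$, there is $w\in W\N$ such that $u=U+w$ satisfies
\[
Pu=0\ \text{ in }\Omega,\qquad\B u\in W\N,\qquad\B u=0\ \text{ on }\{s^2<1/2\}
\]
for $t$ near $0$. Since $w\in W\N$, we have for small $|t|$
\begin{equation}\label{lower}
|\nabla'u|\ge\tfrac14k^{-L-1}W\quad\text{on }\{s^2>1/4\}.
\end{equation}
Define a real tangent field by
\[
b_1=0\ \text{ on }\{s^2<1/2\},\qquad b_1=-\frac{\B u}{|\nabla'u|^2}\,\nabla'u\ \text{ on }\{s^2>1/4\}.
\]
These two open sets cover $\Gamma\times(-T,0)$, and the definitions agree on their intersection. So $b_1$ is smooth. We have $\B u/W\in\N$ and $\nabla'u/W\in\M$, and thus \eqref{lower} gives $b_1\in\N$. Therefore
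\[
b=\kappa k^{-2/3}X+b_1
\]
is smooth up to $t=0$ and flat, and $\partial_\nu u+b\cdot\nabla'u=0$. The function $u\in W\M$ is flat as well.

It remains to check that $u(\cdot,t_1)\not\equiv0$ for $t_1<0$. Otherwise $u=0$ for $t\ge t_1$, by forward uniqueness. By \eqref{lower}, $Z$ then contains $\Gamma\times(t_1,0)$. This is impossible, because $\int_{t_1}^0k^L\,dt=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take the triple of Lemma~\ref{geom}(ii), so that $\B=\partial_\nu+Y\cdot\nabla'$. Repeat the preceding proof with $s=k^{L+1}|U|/W$. Then \eqref{lower} holds with $|u|$ in place of $|\nabla'u|$. Put $q=0$ on $\{s^2<1/2\}$ and $q=-\B u/u$ on $\{s^2>1/4\}$. As before, $q\in\N$, $\B u+qu=0$, and \eqref{ext} holds.
\end{proof}

\subsection{The Neumann and transmission problems}

Let $u_0$ and $b$ be the solution and the field of Theorem~\ref{T1}. We extend $b$ to a smooth flat field on the whole space, supported in a small tubular neighborhood of the boundary.

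\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Let $d_\Gamma$ be the signed distance to $\Gamma$, positive outside $\Omega$. Put $\Xi_t(x)=x+d_\Gamma(x)b(x,t)$. For small $|t|$ this is a diffeomorphism of $\R^n$. It fixes $\Gamma$ pointwise, so it maps $\Omega$ onto itself. On $\Gamma$ we have $D\Xi_t\,\nu=\nu+b$. Hence $u(x,t)=u_0(\Xi_t(x),t)$ satisfies $\partial_\nu u=0$. By the chain rule it solves \eqref{neu} with $a=(D\Xi_t)^{-1}(D\Xi_t)^{-\top}$ and a smooth $V$. Since $\Xi_t(x)-x$ is flat, so are $a-I$ and $V$.

(ii) Extend $u$, $V$ and $a-I$ by zero to $t>0$. Extend them smoothly to $t<-T$, with compact support in time and with $a$ positive definite. For small $\delta>0$, the map $t\mapsto t+\delta u(x,t)$ is a diffeomorphism of $\R$ for each $x$. Let $w\mapsto\theta(x,w)$ be its inverse, and put
\[
\tilde a(x,w)=a(x,\theta(x,w)),\qquad\tilde V(x,w)=V(x,\theta(x,w)).
\]
Then $w=t$ and $w=t+\delta u(x,t)$ are the two required solutions for $t\ge-T$.
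\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We apply Theorem~\ref{T1} to the unit ball $B'$ of $\R^{n-1}$. For $(y,r)\in\overline{B'}\times[1,2]$ put
\[
\tilde u=e^{-\pi^2t}\sin(\pi r)\,u_0(y,t),\qquad\tilde A=\begin{pmatrix}I+yb^\top-by^\top&0\\0&1\end{pmatrix}.
\]
The function $\tilde u$ solves the heat equation and vanishes for $r=1,2$. On $\{|y|=1\}$ we have $\tilde A\nabla\tilde u\cdot(y,0)=0$. Since $\tilde A-I$ is smooth and skew, $\dv(\tilde A\nabla\,\cdot)-\Delta$ is a smooth vector field.

Consider the map
\[
\Xi(y,r)=\frac{r\,(2y,\ 1-|y|^2)}{1+|y|^2}.
\]
It is a diffeomorphism of $\overline{B'}\times[1,2]$ onto $\overline D_+$, and it sends $\{|y|=1\}$ onto $\overline\Sigma$. The singular values of $D\Xi$ are $1$ and $2r/(1+|y|^2)\ge1$. Define
\[
u_+=\tilde u\circ\Xi^{-1},\qquad A_+=(D\Xi\,\tilde A\,D\Xi^\top)\circ\Xi^{-1}.
\]
Then $\partial_tu_+=\dv(A_+\nabla u_+)+V_+\cdot\nabla u_+$ with a smooth $V_+$. On $\{|y|=1\}$ the vector $D\Xi^\top e_n$ is parallel to $(y,0)$, so $A_+\nabla u_+\cdot e_n=0$ on $\Sigma$.

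Let $R$ be the reflection in $\{x_n=0\}$, and set
\[
u_-=u_+\circ R,\qquad A_-=R(A_+\circ R)R,\qquad V_-=R(V_+\circ R).
\]
The equation in $D_-$, both transmission conditions, the Dirichlet condition and \eqref{ext} follow. The symmetric part of $A_+$ is $(D\Xi\,D\Xi^\top)\circ\Xi^{-1}\ge I$. On $\Sigma$ it equals $|x|^2I+(|x|^{-2}-1)xx^\top$, which commutes with $R$. So the symmetric parts agree on $\Sigma$, and $|A_+-A_-|\le C\sup|b|$ there. This is at most $\delta$ if $T$ is small.
\end{proof}

\end{document}
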